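\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\CEG}{\operatorname{CEG}}
\newcommand{\uCEG}{\underline{\operatorname{CEG}}}
\newcommand{\ceg}{\mathcal{CEG}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}[2]{{}^{#1}#2}

\title[Cluster braid groups via a frozen vertex]
{Cluster braid groups of Coxeter-Dynkin diagrams via a frozen vertex}
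\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36, 13F60}
\keywords{braid groups, cluster exchange groupoids, weighted quivers, frozen vertices}

\begin{document}

\begin{abstract}
Han-He-Qiu showed that the cluster braid group of a finite Coxeter-Dynkin diagram has, at every
cluster, a presentation read off from the weighted quiver with potential. We give an elementary
proof. The cluster exchange groupoid acts on tuples of group elements together with one frozen
vertex, and this action contains the regular representation of the presented group. No reduction
to the simply laced case is made, and the mutation invariance of the presentations is proved along
the way.
\end{abstract}

\maketitle

%=========================================================
\section{Introduction}
%=========================================================
A finite Coxeter-Dynkin diagram $\Delta$ determines a reflection group, an Artin braid group
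$\Br\Delta$ and a cluster exchange graph. Quiver mutation links the groups with the graph.
Barot-Marsh \cite{BM} attached a presentation of the Weyl group to each cluster, and such
presentations were lifted to braid groups in \cite{GM,Q,HHLP}.

King-Qiu \cite{KQ} recovered the braid group from the exchange graph itself. They double every
edge and impose square and pentagon relations, which gives the cluster exchange groupoid. The
doubled edges at a cluster $\Y$ are loops $t_i$, the local twists, and they generate the cluster
braid group. Han-He-Qiu \cite{HHQ} extended the construction to all finite $\Delta$ by means of
$(m+2)$-gon relations. They also defined a group $\Br(\Q_\Y,\W_\Y)$ by generators $b_i$ and
relations depending on the weighted quiver with potential at $\Y$. The purpose of this paper is to
give a simpler proof of their main theorem.

\begin{thm}[{\cite[Thm.~1.1]{HHQ}; Theorem~\ref{thm:main} below}]\label{thm:intro}
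Let $\overrightarrow\Delta$ be an orientation of a finite Coxeter graph. At every weighted cluster
tilting object $\Y$, the assignment $b_i\mapsto t_i$ is an isomorphism
\[
  \Psi\colon\Br(\Q_\Y,\W_\Y)\longrightarrow\CT_\Delta(\Y).
\]
\end{thm}

The proof in \cite{HHQ} maps the groupoid of $\Delta$ to that of a simply laced unfolding, using
exchange graphs of hearts in a 3-Calabi-Yau category and \cite{QW}. Injectivity of $\Psi$ is then
deduced from the simply laced case \cite[Thm.~2.16]{KQ} and from Crisp's embedding theorem for Artin
groups \cite{Cr}. The passage from one cluster to another rests on \cite{GM}, \cite{HHLP} and
further computations in type $H$.

We use none of these results. Call a solution of the relations of $\Br(\Q_\Y,\W_\Y)$ in a group $G$
a tuple. Tuples can be mutated, and a local twist acts on them by conjugation, so this action
misses the centre. To repair this we add a frozen vertex, which carries an element $h\in G$. A
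mutation at $k$ multiplies $h$ by the $k$-th member of the tuple whenever the frozen vertex points
to $k$. This happens in exactly one of the two halves of a local twist, so local twists act by
multiplication and $\Psi$ is injective. The polygon relations for this action come down to a table
with four rows. From the literature we take only the two facts needed to formulate the theorem:
the mutation rule \eqref{eq:mut} and the existence of the polygons (Section~\ref{sec:graph}).

Several ingredients have earlier sources. Lemma~\ref{lem:cycles} adapts the analysis of cycles in
\cite{FZ2}. The mutation of tuples comes from \cite{GM,Q,HHLP}, and checking it on a chordless
cycle with one extra vertex goes back to \cite{BM}. The elements $s_r$ and $g_P$ that shorten this
check are the dual generators of \cite{BKL,Be}. Lemma~\ref{lem:twists} is the computation of
\cite{KQ,HHQ}. Rank two periodicity for real matrices is due to Machacek-Ovenhouse \cite{MO}, and
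distinguishing the two directions of an edge by frozen vertices is the idea behind Keller's green
mutations \cite{Ke}. For surfaces, Berenstein-Huang-Retakh \cite{BHR} study cluster braid groups
through a different action of a mutation groupoid on groups. We prove all of these ingredients in
the form we need.

Section~\ref{sec:weighted} collects two lemmas, one on braid relations and one on weighted quivers.
Section~\ref{sec:pres} treats the presentations and their mutation. Section~\ref{sec:cluster}
constructs the action and proves Theorem~\ref{thm:intro}.

%=========================================================
\section{Braid relations and weighted quivers}\label{sec:weighted}
%=========================================================
Let $\Br^m(a,b)$ denote the relation $aba\cdots=bab\cdots$ with $m$ letters on each side, and put
$\Co=\Br^2$ and $\Br=\Br^3$. We write $a^b=b^{-1}ab$ and $\lc{b}{a}=bab^{-1}$, so that $\Br(a,b)$
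says $a^b=\lc{a}{b}$. The sign $\sim$ between two pairs means that they are simultaneously
conjugate.

Two elements $s_0,s_1$ of a group extend uniquely to a sequence $(s_r)_{r\in\ZZ}$ with
\begin{equation}\label{eq:seq}
  s_{r+1}s_r=s_1s_0\quad\text{for all }r,\qquad\text{equivalently}\qquad
  s_{r+1}=\lc{s_r}{s_{r-1}}\quad\text{for all }r.
\end{equation}

\begin{lem}\label{lem:seq}
\begin{enumerate}
\item $\Br^m(s_0,s_1)$ holds if and only if $s_m=s_0$. In this case the sequence is $m$-periodic
and any two consecutive terms satisfy $\Br^m$.
\item Assume $\Br^m(s_0,s_1)$. If $p$ commutes with $s_\nu$ and satisfies one of the two relations
$\Br(p,s_{\nu\pm1})$, then it satisfies both, and also $\Br^m(p,s_{\nu\pm2})$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $\delta=s_1s_0$, so that $s_{r+2}=\lc{\delta}{s_r}$. The equation $s_m=s_0$ reads
$\delta^ns_0=s_0\delta^n$ for $m=2n$ and $\delta^ns_1=s_0\delta^n$ for $m=2n+1$. Both are equivalent
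to $\Br^m(s_0,s_1)$. As $\delta$ and any one term determine the sequence, the rest follows.

(2) Conjugation by $s_\nu$ fixes $p$ and takes $s_{\nu-1}$ to $s_{\nu+1}$. Moreover
\begin{align*}
 (p,s_{\nu+2})&\sim(p^{s_{\nu+1}},s_\nu)=(\lc{p}{s_{\nu+1}},s_\nu)\sim(s_{\nu+1},s_\nu),\\
 (p,s_{\nu-2})&\sim(\lc{s_{\nu-1}}{p},s_\nu)=(s_{\nu-1}^{\,p},s_\nu)\sim(s_{\nu-1},s_\nu).\qedhere
\end{align*}
\end{proof}

A \emph{weighted quiver} $\Q$ is an oriented Coxeter graph. Each arrow $i\to j$ has a weight
$m_{ij}=m_{ji}\ge3$, and $m_{ij}=2$ for non-adjacent vertices. We record $\Q$ in the skew-symmetric
matrix with $e_{ij}=2\cos(\pi/m_{ij})$ for $i\to j$ and $e_{ij}=0$ for non-adjacent vertices. Thus
\begin{equation}\label{eq:range}
  \text{every nonzero entry satisfies }1\le|e_{ij}|<2 .
\end{equation}

Fix an orientation $\overrightarrow\Delta$ of a finite Coxeter graph. In \cite[\S3]{HHQ} it is
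mutated by unfolding it to a Dynkin quiver, mutating along a fibre and folding back. The weighted
quivers obtained by iterating this are called \emph{finite}. We use the operation in its matrix
form \cite[\S\S2--3]{DT}: with $[z]_+=\max(z,0)$, the mutation $\mu_k\Q$ has entries
\begin{equation}\label{eq:mut}
 e'_{ij}=\begin{cases}-e_{ij}&\text{if }k\in\{i,j\},\\
 e_{ij}+[e_{ik}]_+[e_{kj}]_+-[-e_{ik}]_+[-e_{kj}]_+&\text{otherwise.}\end{cases}
\end{equation}

Mutation preserves connected components. For a component of $\Delta$ with at least three vertices,
the entries stay in $\ZZ$, $\ZZ[\sqrt2]$ or $\ZZ[\varphi]$, where
$\varphi=2\cos(\pi/5)$ and $\varphi^2=\varphi+1$. The number $2\cos(\pi/m)$ has degree at most two
over $\mathbb Q$ only for $m\le6$, where its values are $0,1,\sqrt2,\varphi,\sqrt3$. Hence every
arrow of such a component is either \emph{light}, of weight $3$, or \emph{heavy}, of one fixed
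weight $4$ or $5$.

If $a\to k\to c$ with $a,c$ non-adjacent, then $\mu_k$ creates an arrow $a\to c$ with entry
$e_{ak}e_{kc}$. By \eqref{eq:range}, at least one of the two arrows is therefore light. A
\emph{chordless cycle} is a full subquiver whose underlying graph is a cycle. If it has length at
least four and contains $a\to k\to c$, its other vertices form a chordless cycle in $\mu_k\Q$ with
the same number of heavy arrows. We call this the \emph{contraction} at $k$.

\begin{lem}\label{lem:cycles}
In a finite weighted quiver, every chordless cycle is oriented and has one of these types:
\begin{enumerate}
\item[I.] a cycle of light arrows;
\item[II.] a triangle with exactly two heavy arrows;
\item[III.] a $4$-cycle with alternately light and heavy arrows;
\item[IV.] a triangle with three arrows of weight $5$.
\end{enumerate}
\end{lem}
\begin{proof}
A non-oriented triangle contains $a\to k\to c$ and $a\to c$, and $\mu_k$ produces an entry
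$\ge2$. An oriented triangle with exactly one heavy arrow, or with three arrows of weight $4$,
mutates to one with an entry of absolute value $\sqrt2-1$, $\varphi-1$ or $2-\sqrt2$. All of this
contradicts \eqref{eq:range}, which settles triangles.

For longer cycles we use induction. A non-oriented cycle contains a path $a\to k\to c$, after
mutating at one of its sinks if necessary, and so contracts to a shorter non-oriented cycle. Hence
the cycle is oriented, and no two heavy arrows are consecutive. Suppose it has a heavy arrow. If
its length is four, it contracts to type II and so has type III. If it is longer, it contracts to
type III. It then has length five and two heavy arrows, separated on one side by a single light
arrow. Contraction at an end of that arrow makes them consecutive, which is impossible.
\end{proof}

%=========================================================
\section{Presentations and their mutation}\label{sec:pres}
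%=========================================================
Let $\Q$ be a finite weighted quiver. As usual in finite type, the terms of its potential $\W$ are
taken to be the chordless cycles (cf.\ \cite{GM,HHLP} and \cite[Rem.~3.4]{HHQ}).

\begin{Def}[{\cite[Def.~3.3]{HHQ}}]\label{def:Br}
The group $\Br(\Q,\W)$ has a generator $b_i$ for each vertex. It is subject to the \emph{braid
relations} $\Br^{m_{ij}}(b_i,b_j)$ for $i\ne j$ and, for each chordless cycle
$1\to2\to\cdots\to d\to1$, to the \emph{cycle relations} of its type:
\begin{enumerate}
\item[I.] $\Co(b_2,b_1^{b_d\cdots b_3})$;
\item[II.] $\Co(b_1,b_3^{b_2})$, where $2\to3$ is the light arrow;
\item[III.] $\Co(b_3,b_2^{b_1b_4})$, where $1\to2$ and $3\to4$ are the light arrows;
\item[IV.] $\Co(b_1,b_2^{b_3b_2})$ and $\Br(b_1,b_3^{b_2})$.
\end{enumerate}
A \emph{$\Q$-tuple} in a group $G$ is a family $g=(g_i)$ in $G$ that satisfies these relations.
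\end{Def}

For $\Q=\overrightarrow\Delta$ there are no cycles, and the group is $\Br\Delta$. The next two
lemmas rewrite the cycle relations. They also show that the choice of numbering is immaterial.

For a full subquiver $P=(i_1\to\cdots\to i_r)$ that is a path of light arrows, $r\geq1$, put
\[
  g_P=g_{i_r}^{\,g_{i_{r-1}}\cdots g_{i_1}} .
\]
A \emph{splitting} of a cycle of type I, II or III is a pair $P,P'$ of such paths obtained by
deleting two arrows of maximal weight in the cycle.

\begin{lem}\label{lem:split}
Suppose $g$ satisfies the braid relations. For any splitting of a cycle of type \textup{I},
\textup{II} or \textup{III}, the cycle relation is equivalent to $\Co(g_P,g_{P'})$.
\end{lem}
\begin{proof}
If $P$ extends to a longer such path $kP$ or $Pk$, then $g_{kP}=g_P^{\,g_k}$ or
$g_{Pk}=\lc{g_k}{g_P}$, respectively. The first is the definition. The second holds because
$g_k^{\,g_{i_r}}=\lc{g_k}{g_{i_r}}$ and $g_k$ commutes with $g_{i_1},\dots,g_{i_{r-1}}$.

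Types II and III have only one splitting, and their relation is $\Co(g_P,g_{P'})$, in type III
after conjugation by $g_4$. The relation of type I is the one for the splitting with $P=(2)$. The
equivalence $\Co(g_{Pk},g_{P'})\Leftrightarrow\Co(g_P,g_{kP'})$ moves a deleted arrow by one step,
and such moves connect all splittings.
\end{proof}

Next let $T$ be a full subquiver on three vertices $i,j,l$ that is a triangle or a directed path.
Mark an arrow $i\to j$ whose weight $m$ is maximal in $T$, and define the \emph{index}
$\nu\in\ZZ/m$ as follows.
\[
\begin{array}{r|l}
 \nu & T\\ \hline
 0 & \text{the path } i\to j\to l\\
 1 & \text{the path } l\to i\to j\\
 2 & \text{a triangle with } j\to l \text{ light}\\
 -1& \text{a triangle with } l\to i \text{ light}\\
 -2& \text{a triangle of type IV}
\end{array}
\]
For a triangle of type I, the third and fourth rows agree modulo $m=3$.

\begin{lem}\label{lem:three}
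For a family $g$, put $s_0=g_i$, $s_1=g_j$ and $p=g_l$. Then $g$ satisfies the relations of $T$ if
and only if
\begin{equation}\label{eq:R}
  \Br^m(s_0,s_1),\qquad \Co(p,s_\nu),\qquad \Br(p,s_{\nu\pm1}).
\end{equation}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:seq}(2), one sign in \eqref{eq:R} suffices. For paths there is then nothing to
prove. For a triangle, we list the cycle relations together with the braid relation of the
indicated light arrow, using Lemma~\ref{lem:split} and, in type IV, the numbering
$(1,2,3)=(l,i,j)$:
\[
\begin{array}{r|ll}
 \nu=2 & \Co(s_0,p^{s_1})\Leftrightarrow\Co(p,s_2), & \Br(p,s_1);\\
 \nu=-1& \Co(s_1,\lc{s_0}{p})\Leftrightarrow\Co(p,s_{-1}), & \Br(p,s_0);\\
 \nu=-2& \Co(p,s_0^{\,s_1s_0})=\Co(p,s_{-2}), & \Br(p,s_1^{\,s_0})=\Br(p,s_{-1}).
\end{array}
\]
Together with $\Br^m(s_0,s_1)$, each row is \eqref{eq:R}. The remaining braid relations have the
form $\Br^m(p,s_{\nu\pm2})$ and follow from Lemma~\ref{lem:seq}(2).

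It remains to see that in type IV the relations for the numbering $(l,i,j)$ imply those for the
next numbering $(i,j,l)$, and hence for all three. After conjugation by $s_1$, the latter are
$\Co(s_2,s_1^{\,p})$ and $\Br(s_2,p)$. Since $\nu\equiv3\pmod 5$, we know $\Br(p,s_2)$ and
$\Co(p,s_3)$, and
\[
 (s_2,s_1^{\,p})\sim(\lc{p}{s_2},s_1)=(p^{s_2},s_1)\sim(p,s_3).\qedhere
\]
\end{proof}

Define the \emph{mutation} $g'=\mu_kg$ of a family $g$ indexed by the vertices of $\Q$ by
\begin{equation}\label{eq:mutg}
  g'_i=\begin{cases}\lc{g_k}{g_i}&\text{if } i\to k \text{ in }\Q,\\ g_i&\text{otherwise.}\end{cases}
\end{equation}
If $g$ is a $\Q$-tuple, then $g_k$ commutes with the members at non-adjacent vertices, so
\begin{equation}\label{eq:twice}
  g'_i=\lc{g_k}{g_i}\ \text{ unless } k\to i\text{ in }\Q,
  \qquad\text{and}\qquad \mu_k\mu_kg=\lc{g_k}{g}.
\end{equation}

\begin{thm}\label{thm:mut}
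If $g$ is a $\Q$-tuple, then $g'=\mu_kg$ is a $\Q'$-tuple, where $\Q'=\mu_k\Q$. Consequently
$\Br(\Q,\W)\cong\Br(\Q',\W')$.
\end{thm}
\begin{proof}
\textbf{Step 1.} Let $T$ be the full subquiver of $\Q$ on a path $a\to k\to c$. We show that $g'$
satisfies the relations of $\mu_kT$. By Lemma~\ref{lem:cycles}, one of the two arrows at $k$ has
maximal weight $m$ in $T$.

Suppose $a\to k$ does. Mark it in $T$, mark $k\to a$ in $\mu_kT$, and put $w=2\cos(\pi/m)$. The
index $\nu$ of $T$ is not $1$, and \eqref{eq:mut} gives:
\[
\begin{array}{l|l|l}
 \nu & e'_{ac} & \text{index of }\mu_kT\\ \hline
 0 & w & -1\\
 2 & w-w=0 & 1\\
 -1\quad(m=4) & w^2-1=1 & 2\\
 -1\quad(m=5) & w^2-1=w & -2\\
 -2\quad(m=5) & w^2-w=1 & 2
\end{array}
\]
In every row the index drops by one modulo $m$. On the other hand $(g'_k,g'_a,g'_c)=(s_1,s_2,p)$,
so the sequence is shifted by one. Thus \eqref{eq:R} for $g'$ is \emph{equivalent} to \eqref{eq:R}
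for $g$. Otherwise $k\to c$ is heavy. Then we apply this equivalence to the path $c\to k\to a$ of
$\mu_kT$ and the family $g'$, whose mutation $\lc{g_k}{g}$ satisfies the relations of $T$.

\textbf{Step 2.} We have $(g'_k,g'_a)\sim(g_k,g_a)$ for every $a$. Next, let $S$ be a set of
vertices, not containing $k$, such that the arrows between $k$ and $S$ all point to $k$ or all
point away from $k$. Then $\Q$ and $\Q'$ agree on $S$, and $g'$ agrees on $S$ with $\lc{g_k}{g}$ or
with $g$. So all relations supported on $S$ hold for $g'$. Together with Step~1, this gives all
braid relations of $\Q'$. It also gives the relations of the triangles through $k$, and of the
cycles that avoid $k$ and contain at most one neighbour of $k$.

\textbf{Step 3.} Let $D$ be a chordless cycle of $\Q$ of length at least four, containing
$a\to k\to c$. We claim that the relation of $D$ for $g$ is equivalent to the relation of its
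contraction for $g'$. The cycle has type I or III, so it has a splitting $P,P'$ in which $P$ is a
single light arrow at $k$. Contraction turns $P$ into a single vertex and gives a splitting of the
shorter cycle. Now
\[
 (g'_a,g'_{P'})=(g_P,g_{P'})\ \text{ if }P=(a\to k),\qquad
 (g'_c,g'_{P'})=\lc{g_k}{(g_P,g_{P'})}\ \text{ if }P=(k\to c),
\]
so the claim follows from Lemma~\ref{lem:split}. Only braid relations were used. By Step~2 and
\eqref{eq:twice}, the claim therefore also holds with $(\Q,g)$ and $(\Q',g')$ interchanged. This
gives the relations of all cycles of $\Q'$ through $k$ of length at least four.

Finally, let $C$ be a chordless cycle of $\Q'$ that avoids $k$ and contains at least two neighbours
of $k$. These cut $C$ into arcs. An arc together with $k$ is a chordless cycle, unless the rest of
$C$ is a single arrow. Such a cycle is oriented, so $k$ points to the start of the arc and the end
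of the arc points to $k$. This cannot happen for two consecutive arcs. Hence there are just two
arcs, one of them is an arrow $a\to c$, and $c\to k\to a$ in $\Q'$. In $\Q$ we then have
$a\to k\to c$. An arrow $a\to c$ in $\Q$ would form a non-oriented triangle, and an arrow $c\to a$
would make the vertices of $C$ a non-oriented chordless cycle. So $a$ and $c$ are non-adjacent in
$\Q$, and $C$ is the contraction of a chordless cycle of $\Q$. The claim gives its relation.

Thus $g'$ is a $\Q'$-tuple. Applied to the generators, this yields homomorphisms in both directions
between $\Br(\Q,\W)$ and $\Br(\Q',\W')$. Both composites are inner automorphisms by
\eqref{eq:twice}.
\end{proof}

%=========================================================
\section{Cluster braid groups}\label{sec:cluster}
%=========================================================

\subsection{Exchange graphs and groupoids}\label{sec:graph}
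We recall the setting of \cite[\S4]{HHQ}. The vertices of the connected graph $\uCEG(\Delta)$ are
the weighted cluster tilting objects (CTOs). Each of them, $\Y$, has a finite weighted quiver
$\Q_\Y$, which is $\overrightarrow\Delta$ for the initial object. The vertices of $\Q_\Y$ are the
weighted summands of $\Y$, and they label the edges at $\Y$. Crossing the edge $k$ exchanges the
summand $k$ and replaces $\Q_\Y$ by $\mu_k\Q_\Y$. The oriented graph $\CEG(\Delta)$ has two opposite
arrows, the \emph{forward mutations}, in place of each edge. Paths are read from left to right.

Let $i\neq j$ be vertices of $\Q_\Y$ with $w=e_{ij}\geq0$, and put $m=m_{ij}$. Mutating alternately
at $j$ and $i$, with all other summands fixed, traces an $(m+2)$-gon
\[
  \Y=\Y_0,\ \Y_1,\ \dots,\ \Y_{m+2}=\Y_0 .
\]
(By the reduction of \cite{IY}, this is the periodicity of bipartite mutation for Dynkin quivers of
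Coxeter number $m$, cf.\ \cite{FZ1}.) Let $k_r$ be the edge between $\Y_{r-1}$ and $\Y_r$, so that
$k_0=i$ and $k_1=j$. At $\Y_r$, the entry from $k_r$ to $k_{r+1}$ is $w$. Denote the forward
mutations by
\[
  x\colon\Y_r\to\Y_{r-1},\qquad y\colon\Y_r\to\Y_{r+1},
\]
so that $x$ mutates at the tail of the arrow and $y$ at its head.

\begin{Def}[{\cite[Def.~4.9]{HHQ}}]
The groupoid $\ceg(\Delta)$ is the path groupoid of $\CEG(\Delta)$ modulo the relations $x^2=y^m$,
one at each vertex of each polygon. The \emph{local twist} $t_k$ at $\Y$ crosses the edge $k$ and
returns, both by forward mutations. The \emph{cluster braid group} $\CT_\Delta(\Y)$ is the subgroup
of $\pi_1(\ceg(\Delta),\Y)$ generated by the local twists at $\Y$.
\end{Def}

\begin{remark}
That $x$ mutates at the tail is the convention of \cite[\S2.3]{KQ}. The text of \cite{HHQ} names
the sink at this point, but its conjugation formula \cite[Prop.~4.10]{HHQ} is the one for the
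convention of \cite{KQ}. The other choice replaces every $\Q_\Y$ by its opposite.
\end{remark}

\begin{lem}\label{lem:twists}
Let $u\colon\Y\to\Y'$ be the forward mutation at $k$, and let $t$ and $t'$ be the families of local
twists at $\Y$ and $\Y'$. Then $ut'u^{-1}=\mu_kt$. Moreover, $t$ is a $\Q_\Y$-tuple for every $\Y$.
\end{lem}
\begin{proof}
Clearly $ut'_ku^{-1}=t_k$. In a polygon we have $t_i=xy$, $t_j=yx$ and $x^2y=y^{m+1}=yx^2$. Hence
\[
  xt'_jx^{-1}=x(xy)x^{-1}=t_j,\qquad
  yt'_iy^{-1}=y(yx)y^{-1}=(yx)(xy)(yx)^{-1}=\lc{t_j}{t_i},
\]
which are the two cases of \eqref{eq:mutg}.

The loops $s_r=y^rxy^{1-r}$ satisfy $s_{r+1}s_r=y^2x^2$ for all $r$. Also $s_0=t_i$, $s_1=t_j$ and
$s_m=x^3yx^{-2}=s_0$. So $\Br^m(t_i,t_j)$ holds by Lemma~\ref{lem:seq}(1). Thus $t$ is a
$\Q_\Y$-tuple at the initial object, where there are no cycle relations. By the first assertion and
Theorem~\ref{thm:mut}, it is one at every $\Y$.
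\end{proof}

\subsection{An action with one frozen vertex}
A \emph{row} at $\Y$ is a real vector $v$ indexed by the vertices of $\Q_\Y$. We regard it as the
row of an additional vertex, at which we never mutate, and transform it by \eqref{eq:mut}:
\[
  v'_k=-v_k,\qquad v'_l=v_l+[v_k]_+[e_{kl}]_+-[-v_k]_+[-e_{kl}]_+\quad(l\ne k).
\]
Crossing an edge and returning restores $v$. The $l$-th row of the matrix $(e_{ij})$ obeys the same
rule as long as we do not mutate at $l$.

\begin{lem}\label{lem:row}
Carry a row along the objects $\Y_r$, $r\in\ZZ$, of a polygon, and let $z_r$ be its entry at $k_r$
when it is at $\Y_{r-1}$.
\begin{enumerate}
\item The sequence $(z_r)$ has period $m+2$. For some $q$, the terms $z_q,z_{q+1}$ are $\geq0$ and
the other $m$ terms of a period are $\le0$.
\item The row is unchanged after one circuit of the polygon.
\end{enumerate}
\end{lem}
\begin{proof}
(1) At $\Y_r$ the entries at $k_r$ and $k_{r+1}$ are $-z_r$ and $z_{r+1}$. So the mutation rule says
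\begin{equation}\label{eq:rec}
  z_{r-1}+z_{r+1}=-w[-z_r]_+ .
\end{equation}
When $z_r\le0$, this is the linear recurrence $z_{r-1}+z_{r+1}=wz_r$. The latter is solved by
$\sigma_r=\sin(r\pi/m)/\sin(\pi/m)$ and its shifts, and all its solutions satisfy $z_{r+m}=-z_r$.
Hence some $z_r$ is $\geq0$, and then $z_{r-1}+z_{r+1}=0$. So there are consecutive terms
$z_q=\alpha\geq0$ and $z_{q+1}=\beta\geq0$. By induction,
\[
  z_{q+1+r}=-\alpha\sigma_r-\beta\sigma_{r-1}\qquad(0\le r\le m+1),
\]
because these numbers are $\le0$ for $1\le r\le m$. In particular $z_{q+m+1}=-\beta$ and
$z_{q+m+2}=\alpha$, whence $z_{q+m+3}=\beta$.

(2) By (1), we need only consider the entry at a vertex $l\ne i,j$. Let $(z'_r)$ be the sequence
belonging to the $l$-th row of the matrix. On crossing $k_r$, the entry at $l$ increases by
\[
  f_r=[z_r]_+[-z'_r]_+-[-z_r]_+[z'_r]_+=z_r[-z'_r]_+-z'_r[-z_r]_+ .
\]
By \eqref{eq:rec}, $wf_r=z'_r(z_{r-1}+z_{r+1})-z_r(z'_{r-1}+z'_{r+1})$, which sums to zero over a
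period. If $w=0$, then both sequences change sign after two steps, so $f_{r+2}=-f_r$ and the sum of
the four terms is again zero.
\end{proof}

Call a row \emph{generic} if no sequence of mutations produces a zero entry. Each sequence acts by
finitely many invertible linear pieces, so the other rows lie in countably many hyperplanes. Hence
generic rows exist.

Fix a group $G$. Let $X_\Y$ be the set of triples $(g,v,h)$, where $g$ is a $\Q_\Y$-tuple in $G$,
$v$ is a generic row at $\Y$ and $h\in G$. By Theorem~\ref{thm:mut}, the forward mutation
$\Y\to\Y'$ at $k$ defines a map
\[
  X_\Y\to X_{\Y'},\qquad (g,v,h)\mapsto
  \begin{cases}(\mu_kg,\ \mu_kv,\ g_kh)&\text{if }v_k>0,\\ (\mu_kg,\ \mu_kv,\ h)&\text{if }v_k<0.\end{cases}
\]
Mutation at $k$ fixes $g_k$ and changes the sign of $v_k$. So by \eqref{eq:twice}, a local twist
acts by
\begin{equation}\label{eq:twist}
  t_k\colon(g,v,h)\mapsto(\lc{g_k}{g},\ v,\ g_kh).
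\end{equation}
This is a bijection, and therefore so is every forward mutation.

\begin{prop}\label{prop:action}
These bijections define a right action of $\ceg(\Delta)$ on the sets $X_\Y$.
\end{prop}
\begin{proof}
We compare the effects on $(g,v,h)$ of the paths $x^2$ and $y^m$ from $\Y_0$ to $\Y_{-2}=\Y_m$.
They give the same row by Lemma~\ref{lem:row}(2).

Let $(s_r)$ be the sequence \eqref{eq:seq} with $s_0=g_i$ and $s_1=g_j$. The path $y^m$ mutates at
heads, so at $\Y_r$ the members of the tuple at $k_r,k_{r+1}$ are $s_r,s_{r+1}$. (For $m=2$ this
holds because $s_0$ and $s_1$ commute.) The path $x^2$ mutates at tails and changes neither member.
As $(s_m,s_{m+1})=(s_0,s_1)$, both paths end with $s_0$ at $k_m$ and $s_1$ at $k_{m+1}$.

Now consider $h$. Put $\eps_r=1$ if $z_r>0$ and $\eps_r=0$ if $z_r<0$. The path $x^2$ meets the
entries $-z_0,-z_{-1}$, and $y^m$ meets $z_1,\dots,z_m$. So they multiply $h$ on the left by the
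products of integer powers
\begin{equation}\label{eq:products}
  s_1^{1-\eps_{-1}}s_0^{1-\eps_0}\qquad\text{and}\qquad s_m^{\eps_m}\cdots s_1^{\eps_1},
\end{equation}
respectively. By Lemma~\ref{lem:row}(1), $\eps_r=1$ exactly for $r\equiv q,q+1\pmod{m+2}$. The two
products are as follows.
\[
\begin{array}{c|c|c}
 q & x^2 & y^m\\ \hline
 -1 & 1 & 1\\
 0 & s_1 & s_1\\
 1,\dots,m-1 & s_1s_0 & s_{q+1}s_q\\
 m & s_0 & s_m
\end{array}
\]
They agree by \eqref{eq:seq} and Lemma~\ref{lem:seq}(1).

Finally, let $l\ne i,j$. By \eqref{eq:mutg}, the two paths conjugate $g_l$ by the products
\eqref{eq:products} formed from the $l$-th row of the matrix. Here some $z_r$ may vanish. But then
the members at $l$ and $k_r$ commute when $k_r$ is crossed, so either value of $\eps_r$ gives the
correct result. We may thus again take $\eps_r=1$ exactly for $r\equiv q,q+1$, and the same table
applies.
\end{proof}

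\subsection{The isomorphism}

\begin{thm}\label{thm:main}
For every weighted CTO $\Y$, the assignment $b_k\mapsto t_k$ is an isomorphism
$\Psi\colon\Br(\Q_\Y,\W_\Y)\to\CT_\Delta(\Y)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:twists}, $\Psi$ is a well-defined surjection. Apply
Proposition~\ref{prop:action} to $G=\Br(\Q_\Y,\W_\Y)$. Let $b=(b_k)$ be the tuple of generators, fix
a generic row $v$, and consider the distinct points
\[
  \xi_\gamma=(\lc{\gamma}{b},\ v,\ \gamma)\in X_\Y\qquad(\gamma\in G).
\]
By \eqref{eq:twist}, the twist $t_k$ sends $\xi_\gamma$ to $\xi_{\gamma b_k}$. Hence $\Psi(\gamma)$
sends $\xi_1$ to $\xi_\gamma$ for every $\gamma\in G$, and $\Psi$ is injective.
\end{proof}

The theorem needed nothing about the global shape of the exchange graph. For the whole fundamental
group we use one further fact: $\uCEG(\Delta)$ is the $1$-skeleton of a simple convex polytope, the
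generalized associahedron, whose $2$-faces are the polygons above \cite{CFZ,QZ,FTY}.

\begin{cor}
For every weighted CTO $\Y$, we have $\pi_1(\ceg(\Delta),\Y)=\CT_\Delta(\Y)\cong\Br\Delta$.
\end{cor}
\begin{proof}
We argue as in \cite[Prop.~2.9]{KQ}. By Lemma~\ref{lem:twists}, conjugation along a forward
mutation identifies the cluster braid groups at its two ends, so they form a normal subgroupoid.
The quotient is the fundamental groupoid of the $2$-skeleton of the polytope, which is simply
connected. This proves the equality. The isomorphism follows from Theorems~\ref{thm:main}
and~\ref{thm:mut}.
\end{proof}

\begin{Ex}
Orient $H_3$ as $i\to j\to l$ with $i\to j$ of weight $5$, and let $s_0,s_1,p$ be the standard
generators of $\Br H_3$ at $i,j,l$. The index is $0$. Mutating at $j$ and then at $i$ gives index
$-2$, a triangle of type IV. Its local twists correspond to $(b_1,b_2,b_3)=(p,s_2,s_3)$. The two
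cycle relations $\Co(b_1,b_2^{b_3b_2})$ and $\Br(b_1,b_3^{b_2})$ are just the standard relations
$\Co(p,s_0)$ and $\Br(p,s_1)$.
\end{Ex}

\begin{remark}
The explicit cycle relations play no part in this section. We used only that the presentations
contain the braid relations, consist of nothing else at the initial object, and satisfy
Theorem~\ref{thm:mut}.
\end{remark}

\end{document}
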